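\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RV}{\mathcal{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Speed, tightness and Gaussian fluctuations near explosion of nonlinear CSBPs with arbitrary mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We ask how large a nonlinear continuous-state branching process is shortly before it explodes, for an arbitrary branching mechanism and an arbitrary nondecreasing rate function. Explicit necessary and sufficient tests are obtained for three behaviors: the size is equivalent to a deterministic function, it is tight after a linear or a nonlinear renormalisation, or its order of magnitude spreads out. In the last regime the fluctuations are always Gaussian and satisfy an invariance principle. This regime contains the critical case where the mechanism and the rate are regularly varying with the same index $\alpha=\beta\in(0,1)$. There we compute the variance and show that the deterministic speed stated by Li, Foucart and Zhou does not exist. When $\alpha=\beta=1$, all three behaviors occur. A classical explosive branching process is always tight after renormalisation and never has a deterministic speed.

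\section{Introduction and main results}

A nonlinear continuous-state branching process (nonlinear CSBP) models a population whose total reproduction rate is a given function $R$ of its size. It can reach infinity in finite time because $R$ grows quickly, because the jumps are very large, or for both reasons. This article determines, without regular variation, when the population has a definite order of magnitude just before that time, and describes its fluctuations when the order of magnitude spreads out.

Let $\xi$ be a spectrally positive L\'evy process, with law $\P_x$ when started from $x$. Its Laplace exponent, the branching mechanism, is
\[
\psi(s)=\log\E_0\big[e^{-s\xi(1)}\big]=\gamma s+\frac{\sigma^2}{2}s^2+\int_0^\infty\big(e^{-sz}-1+sz\one(z\le1)\big)\nu(\dd z).
\]
We assume that $\xi$ drifts to $+\infty$, so that $p:=\inf\{s>0:\psi(s)>0\}\in(0,\infty]$, and we leave aside the trivial case of a pure drift. Let $\tau_a^-$ and $\tau_a^+$ be the first passage times below and above $a$. The rate function $R$ is measurable and bounded away from $0$ and $\infty$ on compact subsets of $(0,\infty)$. The nonlinear CSBP is
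\[
X(t):=\xi(\eta^{-1}(t))\quad\text{for }t<\eta(\tau_0^-),\qquad\text{where }\eta(t):=\int_0^t\frac{\dd s}{R(\xi(s))},
\]
and it is absorbed at $0$ or $\infty$ afterwards. The choice $R(x)=x$ gives the classical CSBP; see \cite[Chapter 12]{Kyp}. On $\{\tau_0^-=\infty\}$ the explosion time is $T_\infty^+=\eta(\infty)$. We write
\[
\P:=\P_1,\qquad \Q:=\P_1(\,\cdot\,|\,T_\infty^+<\infty),\qquad Z(t):=X(T_\infty^+-t).
\]

We first recall what is known about $Z(t)$ as $t\to0+$. When $\xi$ has a finite mean, Li and Zhou \cite{LZ} give conditions on $R$ under which $Z(t)$ is equivalent in probability to a deterministic function, and they raise the problem of infinite mean. Li, Foucart and Zhou \cite{LFZ} address it under the assumption
\[
\mathbb H:\qquad -\psi\in\RV_\alpha\text{ at }0\quad\text{and}\quad R\in\RV_\beta\text{ at }\infty,\qquad \alpha\in[0,1],\ \beta>0,
\]
where $\RV_\alpha$ is the class of regularly varying functions of index $\alpha$. Set $\varphi(x):=\int_x^\infty\frac{-\dd y}{yR(y)\psi(1/y)}$. Their Theorem 1.2 identifies the limit law of $Z(t)/\varphi^{-1}(t)$ for $\beta>\alpha>0$, and that of $\psi(1/Z(t))/\psi(1/\varphi^{-1}(t))$ for $\beta>\alpha=0$. For $\alpha=\beta$ it states that
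\begin{equation}\label{eq:claim}
Z(t)\big/\varphi^{-1}(\Gamma(\alpha)t)\to1\quad\text{in probability}.
\end{equation}
We shall see that \eqref{eq:claim} has to be corrected. More recently, Harris, Johnston and Pardo \cite{HJP} have described the population and its genealogy near explosion for continuous-time Galton--Watson processes, in a setting analogous to $0<\alpha<\beta=1$. For the related question of coming down from infinity, a central limit theorem for birth and death processes is due to Bansaye, M\'el\'eard and Richard \cite{BMR}.

Our tests involve the following functions, defined for large $x$:
\begin{gather*}
u(x):=\frac{-1}{\psi(1/x)},\qquad h(x):=\frac{u(x)}{R(x)},\qquad q(s):=\psi(2s)-2\psi(s),\\
\eps(x):=u(x)q(1/x)=2-\frac{\psi(2/x)}{\psi(1/x)}\in(0,1).
\end{gather*}
The time spent by $\xi$ below $x$ is of order $u(x)$, and $\eps(x)$ measures how random this time is. If $-\psi\in\RV_\alpha$, then $\eps(x)\to2-2^\alpha$. We always assume
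\begin{equation}\label{eq:E}
\int^\infty\frac{\dd u(y)}{R(y)}<\infty .
\end{equation}
For nondecreasing $R$, and under $\mathbb H$, this is the condition for explosion; see \cite[Theorem 1.1 and Corollary 1.1]{LFZ} and Erickson and Maller \cite{EM}. Finally, for $\lambda\ge0$ and $r\ge1$, set
\begin{gather*}
G(y,\lambda):=u(y)\min\big\{\lambda^2q(1/y),\,q(\lambda/y)\big\},\\
\Theta_r(x):=\int_x^\infty G\Big(y,\frac{h(y)}{rh(x)}\Big)\frac{\dd u(y)}{u(y)},
\qquad
w(x):=\int_x^\infty\eps(y)h(y)^2\,\frac{\dd u(y)}{u(y)} .
\end{gather*}
Notice that $\Theta_r\le w/(rh)^2$.

A \emph{normalisation} is a deterministic function $b$ with $b(0+)=\infty$. Positive random variables $Y(t)$ are called \emph{tight in $(0,\infty)$} if $\limsup_{t\to0+}\Q(Y(t)\notin[1/K,K])\to0$ as $K\to\infty$. Our first result makes no assumption on the mean of $\xi$, on the regularity of $\psi$ or on the growth of $R$ beyond \eqref{eq:E}.

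\begin{thm}[Three regimes of explosion]\label{thm:regimes}
Assume that $R$ is nondecreasing and that \eqref{eq:E} holds. The following statements hold under $\Q$ as $t\to0+$.
\begin{enumerate}
\item\label{c1} There is a normalisation $b$ such that $Z(t)/b(t)\to1$ in probability if and only if
\[
\eps(x)\to0\quad\text{and}\quad\Theta_1(x)\to0\qquad\text{as }x\to\infty .
\]
\item\label{c2} There is a normalisation $b$ such that $\psi(1/Z(t))/\psi(1/b(t))$ is tight in $(0,\infty)$ if and only if
\begin{equation}\label{eq:T}
\lim_{r\to\infty}\limsup_{x\to\infty}\Theta_r(x)=0 .
\end{equation}
There is one such that $Z(t)/b(t)$ is tight in $(0,\infty)$ if and only if \eqref{eq:T} holds and $\limsup_{x\to\infty}\eps(x)<1$.
\item\label{c3} The order of magnitude spreads out, in the sense that
\begin{equation}\label{eq:spread}
\sup_{a>0}\Q\big(a\le|\psi(1/Z(t))|\le2a\big)\to0,
\end{equation}
if and only if $\Theta_1(x)\to\infty$. This is also equivalent to $w(x)/h(x)^2\to\infty$.
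\end{enumerate}
\end{thm}

To describe the normalisations, define for $x\ge1$
\[
D(x):=\int_0^\infty\frac{\one(\xi(s)>x)}{R(\xi(s))}\,\dd s,\qquad m(x):=\E[D(x)],\qquad v(x):=\Var D(x),
\]
the moments being taken under $\P$. On the event of explosion, $D(x)$ is the time spent by $X$ in $(x,\infty)$. Its mean is the integral of $1/R$ over $(x,\infty)$ against the potential measure of $\xi$. We set $m^{-1}(t):=\inf\{x\ge1:m(x)\le t\}$ and $V:=v\circ m^{-1}$.

In Cases \ref{c1} and \ref{c2} one can always take for $b$ the inverse of the median of $D$. In most examples both the tests and the normalisation simplify.

\begin{cor}\label{cor:simple}
In the setting of Theorem \ref{thm:regimes}, suppose that $\sup_{y\ge x}h(y)=O(h(x))$ or that $\liminf_{x\to\infty}\eps(x)>0$. Then Case \ref{c1} occurs if and only if $\eps\to0$ and $w=o(h^2)$, and \eqref{eq:T} holds if and only if $w=O(h^2)$. In both cases one can take $b=m^{-1}$.
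\end{cor}

Our second result shows that spreading forces Gaussian fluctuations.

\begin{thm}[Gaussian fluctuations]\label{thm:gauss}
Assume \eqref{eq:E} and one of the following conditions:
\begin{itemize}
\item[(a)] $R$ is nondecreasing and $\Theta_1(x)\to\infty$;
\item[(b)] $\mathbb H$ holds with $\alpha=\beta\in(0,1)$, and $R$ is not necessarily monotone.
\end{itemize}
Then $v\asymp w$, \eqref{eq:spread} holds, and under $\Q$
\begin{equation}\label{eq:clt}
\frac{m\big(X(T_\infty^+-t)\big)-t}{\sqrt{V(t)}}\Rightarrow\mathcal N(0,1)\qquad\text{as }t\to0+ .
\end{equation}
More precisely, for each small $t$ one can couple $X$ with a standard Brownian motion $B_t(\cdot)$ so that
\begin{equation}\label{eq:ip}
\frac1{\sqrt{V(t)}}\sup_{0<s\le t}\big|m(Z(s))-s-B_t(V(s))\big|\to0\quad\text{in probability}.
\end{equation}
Under (b), we have $m(x)\sim\varphi(x)/\Gamma(\alpha)$ and
\begin{equation}\label{eq:const}
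v(x)\sim\frac{2H_\alpha}{\Gamma(\alpha)^2}\int_x^\infty\frac{\dd y}{yR(y)^2\psi(1/y)^2},
\qquad H_\alpha:=\int_0^1\frac{s^{\alpha-1}-1}{1-s}\,\dd s .
\end{equation}
\end{thm}

\begin{rmk}
We compare these results with \cite[Theorem 1.2]{LFZ}.
\begin{enumerate}
\item If $\beta>\alpha$, then $h\in\RV_{\alpha-\beta}$. Hence $w=O(h^2)$, and $w=o(h^2)$ when $\alpha=1$. This agrees with the limit laws of \cite{LFZ}. The nonlinear renormalisation is needed for $\alpha=0$ because $\eps\to1$.

\item If $\alpha=\beta\in(0,1)$, then \eqref{eq:spread} shows that \eqref{eq:claim} always fails, and that no other normalisation repairs it. The argument in \cite{LFZ} does give $\varphi(Z(t))/t\to\Gamma(\alpha)$, but this equivalence cannot be inverted because $\varphi$ is slowly varying.

For example, let $\psi(s)=-s^\alpha$ and $R(x)=x^\alpha(\log x)^\kappa$ for large $x$, with $\kappa>1$. Then $m(x)=\varphi(x)/\Gamma(\alpha)+O(1/x)$. With
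\[
l(t):=\log\varphi^{-1}(\Gamma(\alpha)t)=\big((\kappa-1)\Gamma(\alpha)t\big)^{-1/(\kappa-1)},
\]
the convergence \eqref{eq:clt} becomes
\[
\frac{\log X(T_\infty^+-t)-l(t)}{\sqrt{l(t)}}\Rightarrow\mathcal N\Big(0,\frac{2H_\alpha}{2\kappa-1}\Big).
\]
The ratio in \eqref{eq:claim} is thus close to $0$ or to $\infty$, each with probability tending to $1/2$.

\item If $\alpha=\beta=1$, all the regimes occur. Let $L(x)$ be $\log\log x$, $\log x$ or $e^{\sqrt{\log x}}$. Take a subordinator with $\nu(x,\infty)\sim L'(x)$ and a nondecreasing $R$ equal to $x(\log x)^2/L(x)$ for large $x$. Then $h\sim(\log x)^{-2}$, $\eps\asymp xL'/L$ and $w/h^2\asymp\eps(x)\log x$. The three choices give, respectively, a deterministic speed, tightness without a deterministic speed, and Gaussian spreading.

\item The corner $\alpha=\beta=0$, which $\mathbb H$ excludes, is also covered. For instance $R=u^2$ gives tightness, and $R=u(\log u)^2$ gives Gaussian spreading.
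\end{enumerate}
\end{rmk}

\begin{rmk}
Every explosive classical CSBP satisfies \eqref{eq:T}, and none belongs to Case \ref{c1}; see Section \ref{sec:CSBP}.
\end{rmk}

\begin{rmk}
Case \ref{c1} is contained in Case \ref{c2}, which asserts tightness and not the existence of a limit law. We do not claim that Cases \ref{c2} and \ref{c3} exhaust all possibilities, since $\Theta_1$ may oscillate. Outside condition (b), the monotonicity of $R$ is used in an essential way.
\end{rmk}

In \cite{LFZ} the explosion time is studied through its moments. We cut it instead along dyadic intervals of the time of $\xi$. By an inequality of Dembo, Kagan and Shepp \cite{DKS}, the pieces decorrelate geometrically, whatever $\psi$ is. Monotonicity of $R$ makes them positively associated, which provides matching lower bounds.

Section \ref{sec:prelim} collects these tools and some estimates on occupation times. The theorems are proved in Section \ref{sec:proofs}. The proofs of three technical lemmas are given in the Appendix.

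\medskip
\noindent\textbf{Notation}: The letters $c,C$ denote positive constants which depend only on $\psi$ and $R$ and may change from line to line. We write $f\asymp g$ if $cg\le f\le Cg$ for large values of the level. The norm of $L^n(\P)$ is $\|\cdot\|_n$, the natural filtration of $\xi$ is $(\F_s)$, and $\Rightarrow$ denotes convergence in law.

\section{Preliminaries}\label{sec:prelim}

\subsection{The branching mechanism and a grid of levels}

Fix $x_*\ge10$ such that the concave function $-\psi$ is strictly increasing on $[0,2/x_*]$. All levels below are at least $x_*$. On $[x_*,\infty)$ the function $u$ increases continuously to $\infty$, we have $0<\eps<1$, and
\begin{equation}\label{eq:usub}
u(\theta x)\le\theta u(x)\qquad\text{for }\theta\ge1 .
\end{equation}
The function $q(s)=\sigma^2s^2+\int_0^\infty(1-e^{-sz})^2\nu(\dd z)$ is increasing, and for $\lambda\ge1$
\begin{equation}\label{eq:q}
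q(\lambda s)\le\lambda^2q(s),\qquad 0\le\psi(\lambda s)-\lambda\psi(s)\le\lambda q(\lambda s).
\end{equation}
The last bound comes from $y^\lambda-1+\lambda(1-y)=\lambda\int_y^1(1-r^{\lambda-1})\dd r\le\lambda(1-y^\lambda)^2$, applied with $y=e^{-sz}$.

It follows that $G(y,\lambda)=\lambda^2\eps(y)$ for $\lambda\le1$ and $G(y,\lambda)=u(y)q(\lambda/y)$ for $\lambda\ge1$. The function $G$ is continuous and nondecreasing in $\lambda$, and
\begin{equation}\label{eq:G}
G(y,\theta\lambda)\le\theta^2G(y,\lambda)\ \text{ for }\theta\ge1,\qquad
G(y,\lambda)\le\frac{u(y)}{u(x)}G(x,\lambda)\ \text{ for }y\ge x .
\end{equation}

To each level $x$ we attach a grid, leaving the dependence on $x$ implicit:
\[
u_k:=2^ku(x)\ \ (k\in\mathbb Z),\qquad x_j:=u^{-1}(u_j),\quad h_j:=h(x_j),\quad\eps_j:=\eps(x_j)\ \ (j\ge0).
\]
We call $[x_j,x_{j+1}]$ the $j$th \emph{block}. We have $x_{j+1}\ge2x_j$ by \eqref{eq:usub}, and $\eps\le2\eps_j$ on the block by \eqref{eq:G}. The block is \emph{narrow} if $x_{j+1}\le\frac52x_j$, and \emph{wide} otherwise. For a wide block, \eqref{eq:q} with $s=1/x_{j+1}$ gives
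\[
-\tfrac12\psi(s)\le\psi(\tfrac52s)-\tfrac52\psi(s)\le\tfrac{125}8q(s),
\]
that is, $\eps_{j+1}\ge4/125$. Therefore
\begin{equation}\label{eq:wide}
\min\{\eps_j,\eps_{j+1}\}>1/64\quad\text{if the $j$th block is wide}.
\end{equation}

\subsection{Occupation times of the parent L\'evy process}

Let $a\in(0,p)$ and $\phi:=-\psi(a)$. Under $\P$, consider the martingale $N(s):=e^{-a(\xi(s)-1)+\phi s}$. Set $N^*(r):=\sup_{s\le r}|N(s)-1|$ and
\[
s_z:=\frac{a(z-1)}{\phi},\qquad\chi_z(s):=\big|\one(\xi(s)\le z)-\one(s\le s_z)\big| .
\]
Since $\{\xi(s)\le z\}=\{N(s)\ge e^{\phi(s-s_z)}\}$, we have
\begin{equation}\label{eq:mismatch}
\chi_z(s)=1\quad\Longrightarrow\quad|N(s)-1|\ge\tfrac12\min\{1,\phi|s-s_z|\}.
\end{equation}
Next, $(y-1)^4\le y^4-4y+3$ for $y\ge0$, and $\psi(4a)-4\psi(a)=q(2a)+2q(a)\le6q(a)$. With Doob's inequality this gives
\begin{equation}\label{eq:Nmom}
\begin{gathered}
\E[(N(s)-1)^2]=e^{sq(a)}-1,\qquad\E[(N(s)-1)^4]\le e^{6sq(a)}-1,\\
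\E[N^*(s)^2]\le4(e^{sq(a)}-1).
\end{gathered}
\end{equation}
Let $\ell(z):=\int_0^\infty\one(\xi(s)\le z)\,\dd s$.

\begin{lem}\label{lem:occ}
Let $z\ge x_*$ and take $a=1/z$, so that $s_z=(1-1/z)u(z)$. Let $n\in\{2,4\}$.
\begin{itemize}
\item[(i)] For $r\ge2u(z)$, we have $\P(\xi(s)\le z\text{ for some }s\ge r)\le C\eps(z)e^{-r/u(z)}$.
\item[(ii)] For $r>0$,
\[
\Big\|\int_r^{2r}\chi_z(s)\dd s\Big\|_n\le C\eps(z)^{1/n}u(z)\min\Big\{\frac r{u(z)},\frac{u(z)}r\Big\}.
\]
Consequently $\|\ell(z)-s_z\|_n\le C\eps(z)^{1/n}u(z)$.
\item[(iii)] For $\delta>0$, we have $\P(\ell(z)<\delta u(z))\le C\delta$. Moreover $\E[\ell(z)]\asymp u(z)$.
\end{itemize}
\end{lem}

\begin{proof}
Write $u=u(z)=1/\phi$ and $\eps=\eps(z)=uq(a)<1$.

(i) If $\xi(s)\le z$ for some $s\in[ku,(k+1)u]$ with $k\ge2$, then $N(s)\ge e^{k-1}$. By \eqref{eq:Nmom}, this has probability at most $4\eps e^{k+1}/(e^{k-1}-1)^2\le C\eps e^{-k}$. It remains to sum over $k\ge\lfloor r/u\rfloor$.

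(ii) For $r\ge2u$, the integral is at most $r$ times the indicator of the event in (i). For $r<2u$, \eqref{eq:mismatch} shows that on $[r,2r]$ we have $\chi_z(s)=0$ unless $|s-s_z|\le8uN^*(4u)$. The integral is then at most $\min\{r,16uN^*(4u)\}$, and for $r\le u/4$ it vanishes unless $N^*(4u)\ge1/20$. So it is at most $Cr\min\{1,N^*(4u)\}$, and \eqref{eq:Nmom} gives the bound. The consequence follows by summing over $r=2^ku$, $k\in\mathbb Z$.

(iii) For $\delta\le1/2$, the event $\{\ell(z)<\delta u\}$ forces $N^*(\delta u)\ge1/5$, which has probability at most $C\delta$. This also gives the lower bound on the mean. The upper bound follows from (ii).
\end{proof}

We shall also need two classical identities. First, $\P_y(\tau_a^-<\infty)=e^{-p(y-a)}$ for $y>a$. Second, let $\kappa(s):=\psi(s)/(s-p)$ if $p<\infty$ and $\kappa:=-\psi$ if $p=\infty$. The Pecherskii--Rogozin identity (see the proof of \cite[Proposition 2.3]{LFZ}) gives
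\begin{equation}\label{eq:PR}
\int_0^\infty e^{-y}\,\E_0\big[e^{-\xi(\tau^+_{xy})/x}\big]\dd y=1-\frac{\kappa(1/x)}{\kappa(2/x)}=1-\frac1{2-\eps(x)}+o(1)\quad\text{as }x\to\infty .
\end{equation}

\subsection{Decorrelation and association}

The $L^2$ bound below is a special case of the inequality of \cite{DKS}. We include its short proof.

\begin{lem}\label{lem:mix}
Let $r>0$ and let $n\ge1$ be an integer. If $Y$ is centred and measurable with respect to $\sigma(\xi(s),s\ge nr)$, then
\[
\|\E[Y|\F_r]\|_2\le n^{-1/2}\|Y\|_2,\qquad\|\E[Y|\F_r]\|_4\le2n^{-1/4}\|Y\|_4 .
\]
\end{lem}

\begin{proof}
By the Markov property, $\E[Y|\F_{nr}]=g(\xi(nr))$ for some function $g$. Condition $g(\xi(nr))$ on each of the $n$ increments $\xi(ir)-\xi((i-1)r)$. The resulting variables are centred, independent and identically distributed, and the first one is $\E[Y|\F_r]$. Bessel's inequality gives the first bound. The operator $Y\mapsto\E[Y|\F_r]-\E[Y]$ has norm at most $2$ on $L^\infty$, so the second bound follows by Riesz--Thorin interpolation.
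\end{proof}

The next lemma uses a standard martingale approximation; see Peligrad \cite{Pel} for its use with maximal correlations of inhomogeneous Markov chains.

\begin{lem}\label{lem:sums}
Let $r_k=L^kr_0$ for $k\in\mathbb Z$, where $r_0>0$ and $L\ge2$ is an integer. Let $Y_k$ be centred and measurable with respect to $\sigma(\xi(s),r_k\le s\le r_{k+1})$, with $\sum_k\|Y_k\|_4<\infty$. Put $A_n:=\sum_k\E[Y_k^n]$ for $n=2,4$. Then
\begin{equation}\label{eq:sums}
\E\Big[\Big(\sum_kY_k\Big)^2\Big]\le CA_2,\qquad\E\Big[\Big(\sum_kY_k\Big)^4\Big]\le C(A_2^2+A_4).
\end{equation}
Moreover there are martingale differences $(\Delta_k)$, with $\sum_k\Delta_k=\sum_kY_k$, such that
\begin{equation}\label{eq:mart}
\sum_k\E[\Delta_k^4]+\sup_{n\le\infty}\Var\Big(\sum_{k<n}\Delta_k^2\Big)+\E\Big[\sup_n\Big(\sum_{k\ge n}(Y_k-\Delta_k)\Big)^4\Big]\le CA_4 .
\end{equation}
\end{lem}

\begin{proof}
For $k>i$, Lemma \ref{lem:mix} gives $|\E[Y_iY_k]|\le2^{-(k-i-1)/2}\|Y_i\|_2\|Y_k\|_2$. This proves the first bound in \eqref{eq:sums}, using second moments only.

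Let $\Xi_n:=\sum_{k\ge n}\E[Y_k|\F_{r_n}]$, which is a function of $\xi(r_n)$. By Lemma \ref{lem:mix}, $\|\Xi_n\|_4\le2\sum_{k\ge n}2^{-(k-n)/4}\|Y_k\|_4$. Young's convolution inequality then gives $\sum_n\E[\Xi_n^4]\le CA_4$.

Set $\Delta_k:=Y_k+\Xi_{k+1}-\Xi_k$. This variable depends only on the path on $[r_k,r_{k+1}]$, satisfies $\E[\Delta_k|\F_{r_k}]=0$, and $\sum_{k\ge n}(Y_k-\Delta_k)=\Xi_n$. This bounds the first and third terms in \eqref{eq:mart}. For the second, apply the first bound in \eqref{eq:sums} to the variables $\Delta_k^2-\E[\Delta_k^2]$. Finally, by Burkholder's inequality,
\[
\E\Big[\Big(\sum_k\Delta_k\Big)^4\Big]\le C\,\E\Big[\Big(\sum_k\Delta_k^2\Big)^2\Big]\le C(A_2^2+A_4).\qedhere
\]
\end{proof}

We recall the martingale invariance principle in the form that we need.

\begin{prop}\label{prop:mcleish}
For each $x$, let $(\Delta_k)_{k\in\mathbb Z}$ be martingale differences with $\sum_k\E[\Delta_k^2]=1$. Suppose that $\sum_k\E[\Delta_k^4]\to0$ and $\sup_n\Var(\sum_{k<n}\Delta_k^2)\to0$ as $x\to\infty$. Then there are standard Brownian motions $B$, depending on $x$ and defined on an extended space, such that
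\[
\sup_n\Big|\sum_{k\ge n}\Delta_k-B\Big(\sum_{k\ge n}\E[\Delta_k^2]\Big)\Big|\to0\quad\text{in probability}.
\]
\end{prop}

Indeed, by McLeish \cite[Theorem 3.2]{McL}, the polygonal line through the points $(\sum_{k<n}\E[\Delta_k^2],\sum_{k<n}\Delta_k)$ converges in law to a Brownian motion $W$ on $[0,1]$. Strassen's theorem \cite[Section 11.6]{Dud} turns this into a coupling. One takes $B(r)=W(1)-W(1-r)$ on $[0,1]$ and continues it independently.

\medskip
Call \emph{decreasing functional} an integrable variable $\int_0^\infty g(s,\xi(s))\dd s$, where $g\ge0$ is nonincreasing in its second argument. Such variables are almost sure limits of finite sums $\sum_ic_ig(s_i,\xi(s_i))$ with deterministic $s_i$ and $c_i\ge0$, as one sees by sampling the times at random and using Fubini's theorem. These sums are nonincreasing functions of independent increments. By Esary, Proschan and Walkup \cite{EPW}, decreasing functionals are therefore associated.

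In particular their covariances are nonnegative. Also, if $T$ and $T'$ are decreasing functionals and $a'$ is a median of $T'$, then for all $a$
\begin{equation}\label{eq:assoc}
\P(T\ge a)\le2\P(T+T'\ge a+a'),\qquad\P(T\le a)\le2\P(T+T'\le a+a').
\end{equation}

\section{Proofs of the main results}\label{sec:proofs}

Throughout this section \eqref{eq:E} holds, and either $R$ is nondecreasing or condition (b) of Theorem \ref{thm:gauss} holds. Put $f(y):=1/R(y\vee1)$ for $y\in\mathbb R$.

In both situations $f(y)\le Cf(x)$ for $y\ge x$. Hence $ch_{j+1}\le h\le Ch_j$ on the $j$th block. Each block has mass $\log2$ for the measure $\dd u/u$, so \eqref{eq:E} gives $\sum_jh_j<\infty$ and $h(x)\to0$. With \eqref{eq:G} we also get, uniformly in $r\ge1$,
\begin{equation}\label{eq:series}
\sum_j\eps_jh_j^2\asymp\eps(x)h(x)^2+w(x),\qquad\Sigma(x,rh(x))\asymp\frac{\eps(x)}{r^2}+\Theta_r(x),
\end{equation}
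where
\[
\Sigma(x,\rho):=\sum_{j\ge0}G(x_j,h_j/\rho).
\]
Finally, by Lemma \ref{lem:occ}(iii),
\begin{equation}\label{eq:oneblock}
D(x_j)-D(x_{j+1})\le Cf(x_j)\ell(x_{j+1}),\qquad m(x_j)-m(x_{j+1})\le Ch_j .
\end{equation}

\subsection{Reduction to the parent L\'evy process}

By \eqref{eq:oneblock}, $A(r):=\int_r^\infty f(\xi(s))\dd s$ is finite a.s. On $\{\tau_0^-=\infty\}$ we have $\inf\xi>0$ a.s., so this event coincides a.s.\ with explosion. Let $\widetilde Z(t):=\xi(A^{-1}(t))$ for $t<A(0)$. On the event of explosion, $\widetilde Z(t)=Z(t)$ for all small $t$. Both processes are given the value $1$ where they are undefined.

\begin{lem}\label{lem:reduce}
The total variation distance between the law of $(Z(s))_{0<s\le t}$ under $\Q$ and the law of $(\widetilde Z(s))_{0<s\le t}$ under $\P$ tends to $0$ as $t\to0+$. Moreover, for each $\theta>1$, $\P$-a.s.\ for all small $t$,
\begin{equation}\label{eq:sandwich}
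D(\theta\widetilde Z(t))\le t\le D(\widetilde Z(t)/\theta).
\end{equation}
\end{lem}

\begin{proof}
Approximate $\{\tau_0^-=\infty\}$ by $\{\tau_0^-\ge r_0\}\in\F_{r_0}$ and apply Lemma \ref{lem:mix} to indicators. This shows that the total variation distance between $\P$ and $\Q$ on $\sigma(\xi(s),s\ge r)$ tends to $0$ as $r\to\infty$. For fixed $r$, the path $(\widetilde Z(s))_{s\le t}$ is a function of $(\xi(s))_{s\ge r}$ on $\{A(r)>t\}$, and the probability of this event tends to $1$ as $t\to0+$. This proves the first claim.

By the Borel--Cantelli lemma, a.s.\ for all large integers $n$, the process $\xi$ does not go below $n-\sqrt n$ after $\tau_n^+$. Hence $\sup_{r\le s}\xi(r)\sim\xi(s)\sim\inf_{r\ge s}\xi(r)$ a.s.\ as $s\to\infty$; compare \cite[Lemma 2.1]{LZ}. Taking $s=A^{-1}(t)$ gives \eqref{eq:sandwich}.
\end{proof}

It is therefore enough to prove the theorems for $\widetilde Z$ under $\P$, and from now on we write $Z$ for $\widetilde Z$. When \eqref{eq:sandwich} holds, we have for every level $y$
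\begin{equation}\label{eq:implic}
D(y)>t\ \Longrightarrow\ Z(t)>y/\theta,\qquad D(y)<t\ \Longrightarrow\ Z(t)<\theta y .
\end{equation}

\subsection{Fluctuations of the time spent above a level}

When $R$ is nondecreasing, we write the proofs for a left-continuous $R$, so that $f(y)=\int\one(y\le z)\mu(\dd z)$ for a finite measure $\mu$. In general $f$ is a mixture of indicators of closed and open half-lines. All our estimates hold with $\{\xi(s)<z\}$ in place of $\{\xi(s)\le z\}$, with the same proofs, so this is only a matter of notation.

\begin{lem}\label{lem:blocks}
Let $(a_j)_{j\ge0}$ be nonnegative and summable. Suppose that each function $g_j$ satisfies one of the following conditions:
\begin{itemize}
\item[(A)] $g_j(y)=\int\one(y\le z)\pi_j(\dd z)$, where $\pi_j$ is a signed measure on the $j$th block with total variation at most $a_j/u_j$;
\item[(B)] $|g_j(y)|\le(a_j/u_j)\one(y\le x_{j+1})$, and $\inf_{y\ge x_*}\eps(y)>0$.
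\end{itemize}
Let $Y_{j,k}$ be $\int_{u_k}^{u_{k+1}}g_j(\xi(s))\dd s$ minus its mean, and let $Y_k:=\sum_jY_{j,k}$. Then for $n\in\{2,4\}$,
\[
\|Y_{j,k}\|_n\le C2^{-|j-k|}\eps_j^{1/n}a_j,\qquad\sum_{k\in\mathbb Z}\E[Y_k^n]\le C\sum_j\eps_ja_j^n .
\]
Moreover $\Var\int_0^\infty\sum_jg_j(\xi(s))\dd s\le C\sum_j\eps_ja_j^2$.
\end{lem}

\begin{proof}
Under (A), the integral differs from a constant by at most $\int|\pi_j|(\dd z)\int_{u_k}^{u_{k+1}}\chi_z(s)\dd s$. Under (B), its absolute value is at most $(a_j/u_j)\int_{u_k}^{u_{k+1}}(\chi_{x_{j+1}}(s)+\one(s\le u_{j+1}))\dd s$. In both cases Lemma \ref{lem:occ}(ii) gives the first bound. The second follows from Young's inequality, and the third from \eqref{eq:sums}.
\end{proof}

The lemma applies to $g_j=f\one_{(x_j,x_{j+1}]}$ with $a_j=Ch_j$. One uses (A) when $R$ is nondecreasing and (B) under condition (b). In particular
\begin{equation}\label{eq:vupper}
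v(x)\le C\big(\eps(x)h(x)^2+w(x)\big).
\end{equation}

For the rest of this subsection $R$ is nondecreasing. We work with the decreasing functional
\[
S(x):=\int_0^\infty f(\xi(s)\vee x)\,\dd s=D(x)+f(x)\ell(x)=\sum_{j\ge0}S_j,
\qquad S_j:=\int_{[x_j,x_{j+1})}\ell(z)\mu(\dd z).
\]
By Lemma \ref{lem:occ}, $\|S(x)-D(x)\|_2\le Ch(x)$. Set $k_j:=u_j\,\mu([x_j,x_{j+1}))\le h_j$. The next two lemmas are proved in the Appendix. The first extracts from $S_j$ its fluctuations of a prescribed size.

\begin{lem}[Key estimate]\label{lem:window}
Let $\lambda\ge1$ and $G:=G(x_j,\lambda)$, and suppose that $\lambda=1$ or $G\le1/64$. There are deterministic intervals $W_z\subset[u_j/4,8u_j]$ such that
\[
\widehat S_j:=\int_{[x_j,x_{j+1})}\mu(\dd z)\int_{W_z}\one(\xi(s)\le z)\,\dd s
\]
satisfies
\[
0\le\widehat S_j\le2k_j/\lambda,\qquad cG\,(k_j/\lambda)^2\le\Var\widehat S_j\le CG\,(k_j/\lambda)^2 .
\]
If $G\le1/64$, then $S_j-\widehat S_j$ equals a constant outside an event of probability at most $CG$.
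\end{lem}

\begin{lem}\label{lem:hardy}
If $\widetilde\Sigma:=\sum_jG(x_j,k_j/\rho)<1/64$, then $\Sigma(x,\rho)\le C\widetilde\Sigma$.
\end{lem}

Both $\widehat S_j$ and $S_j-\widehat S_j$ are decreasing functionals. The bounds \eqref{eq:sums} apply to centred multiples of the $\widehat S_j$: split the indices according to their residue modulo $5$ and take $L=32$.

Let $x\to\infty$ along a sequence, and let $\rho>0$ vary along it. A variable $T$ depending on $x$ is called \emph{$\rho$-degenerate} if $(T-a)/\rho\to0$ in probability for suitable constants $a$. One can then take for $a$ a median of $T$.

\begin{prop}\label{prop:key}
Suppose that $R$ is nondecreasing.
\begin{itemize}
\item[(i)] $\Var S(x)\asymp\eps(x)h(x)^2+w(x)$.
\item[(ii)] $S(x)$ is $\rho$-degenerate if and only if $\Sigma(x,\rho)\to0$.
\end{itemize}
\end{prop}

\begin{proof}
(i) The upper bound follows from Lemma \ref{lem:blocks} and \eqref{eq:series}. By association and Lemma \ref{lem:window} with $\lambda=1$,
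\[
\Var S(x)\ge\sum_j\Var\widehat S_j\ge c\sum_j\eps_jk_j^2 .
\]
Lemma \ref{lem:hardy} with $\rho$ large enough reads $\sum_j\eps_jh_j^2\le C\sum_j\eps_jk_j^2$, which gives the lower bound.

(ii) Suppose that $\Sigma:=\Sigma(x,\rho)\to0$, and let $J:=\{j:h_j>\rho\}$. By Lemma \ref{lem:blocks},
\[
\Var\sum_{j\notin J}S_j\le C\sum_{j\notin J}\eps_jh_j^2\le C\rho^2\Sigma .
\]
For $j\in J$, apply Lemma \ref{lem:window} with $\lambda=h_j/\rho$, which is allowed once $\Sigma\le1/64$. Then $\Var\sum_{j\in J}\widehat S_j\le C\rho^2\Sigma$ by \eqref{eq:sums}. Moreover $\sum_{j\in J}(S_j-\widehat S_j)$ is constant outside an event of probability at most $C\Sigma$. Hence $S(x)$ is $\rho$-degenerate.

Conversely, suppose that $S(x)$ is $\rho$-degenerate. Let $\lambda_j$ be the largest $\lambda\in[1,1\vee(k_j/\rho)]$ such that $\lambda=1$ or $G(x_j,\lambda)\le1/64$. Construct $\widehat S_j$ with this value and put
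\[
T_j:=\min\{1,\rho\lambda_j/k_j\}\,\widehat S_j,\qquad T:=\sum_jT_j,\qquad\omega:=\sum_j\Var T_j .
\]
Then $0\le T_j\le2\rho$. If $k_j\le\rho$, then $\Var T_j\ge c\eps_jk_j^2$. If $k_j>\rho$, then $\Var T_j\ge c\rho^2G(x_j,\lambda_j)$. By the choice of $\lambda_j$, in both cases
\begin{equation}\label{eq:Tj}
\Var T_j\ge c\rho^2\min\{G(x_j,k_j/\rho),1/64\}.
\end{equation}

Since $T$ and $S(x)-T$ are decreasing functionals, \eqref{eq:assoc} shows that $T$ is $\rho$-degenerate. On the other hand, $\Var T\ge\omega$ by association, and $\E[(T-\E T)^4]\le C(\omega^2+\rho^2\omega)$ by \eqref{eq:sums}. Suppose that $\omega/\rho^2$ stays away from $0$ along a subsequence. Then $(T-\E T)/\sqrt\omega$ is bounded in $L^4$ and asymptotically constant in probability, while its variance is at least $1$. This is impossible, so $\omega/\rho^2\to0$. We conclude with \eqref{eq:Tj} and Lemma \ref{lem:hardy}.
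\end{proof}

\subsection{Proof of Theorem \ref{thm:gauss}}

Let $h^*(x):=\sup_{y\ge x}h(y)$. We first check that
\begin{equation}\label{eq:negl}
h^*(x)^2=o(w(x))\qquad\text{and}\qquad v\asymp w .
\end{equation}
As $w$ is nonincreasing, the first relation follows from $w/h^2\to\infty$.

Under (a), we have $w/h^2\ge\Theta_1\to\infty$. The second relation then follows from Proposition \ref{prop:key}(i), since $\|S(x)-D(x)\|_2\le Ch(x)$.

Under (b), $h$ is slowly varying and $\eps\to2-2^\alpha>0$. Moreover $yu'(y)/u(y)\to\alpha$ by the monotone density theorem. Hence $w(x)\asymp\int_x^\infty h(y)^2\dd y/y$, and Karamata's theorem \cite[Proposition 1.5.9b]{BGT} gives $w/h^2\to\infty$. The second relation follows from \eqref{eq:const}, which we now prove.

\subsubsection{The mean and the variance under condition (b)}

We replace $f\one_{(x,\infty)}$ by a mixture of exponentials. Let
\[
g(y):=\frac1{\Gamma(\alpha)}\int_x^\infty e^{-(y-1)/z}f(z)\frac{\dd z}z,\qquad D'(x):=\int_0^\infty g(\xi(s))\,\dd s .
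\]
Put $I(z):=\int_0^\infty e^{-(\xi(s)-1)/z}\dd s$. Then $\E[I(z)]=u(z)$, and the Markov property gives $\E[I(y)I(z)]=(u(y)+u(z))/|\psi(1/y+1/z)|$. Therefore $\E[D'(x)]=\varphi(x)/\Gamma(\alpha)$. By symmetry and the substitution $z=y/r$,
\[
\Var D'(x)=\frac2{\Gamma(\alpha)^2}\int_x^\infty h(y)^2\frac{\dd y}y\int_0^1\frac{h(y/r)}{h(y)}\Big(\frac{\psi(1/y)+\psi(r/y)}{\psi((1+r)/y)}-1\Big)\frac{\dd r}r .
\]
The bracket lies between $0$ and $\psi(r/y)/\psi(1/y)$. By Potter's bounds \cite[Theorem 1.5.6]{BGT} and dominated convergence, the inner integral converges as $y\to\infty$ to
\[
\int_0^1\Big(\frac{1+r^\alpha}{(1+r)^\alpha}-1\Big)\frac{\dd r}r=\int_0^\infty\Big(\frac1{(1+r)^\alpha}-\frac1{1+r}\Big)\frac{\dd r}r=H_\alpha .
\]
For the first equality, map $(1,\infty)$ to $(0,1)$ by $r\mapsto1/r$. For the second, put $s=1/(1+r)$. Thus $D'(x)$ has the announced mean and variance.

It remains to compare $D'(x)$ with $D(x)$. For $y\le x$ we have $g(y)\le Cf(x)e^{-(y-1)/x}$. These levels contribute to $D'(x)$ a term whose $L^2$ norm is at most $Cf(x)\|I(x)\|_2\le Ch(x)$. For $y>x$,
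\[
\frac{g(y)}{f(y)}=\frac1{\Gamma(\alpha)}\int_0^{y/x}e^{-r(1-1/y)}\frac{f(y/r)}{f(y)}\frac{\dd r}r .
\]
By Potter's bounds this ratio is bounded, and it tends to $1$ when both $x$ and $y/x$ tend to $\infty$. So $|g-f|\le\delta_jf(x_j)$ on $(x_j,x_{j+1}]$, where $\delta_j\le C$ and $\delta_j\to0$ as $j,x\to\infty$. By Lemma \ref{lem:blocks}(B),
\[
\Var\big(D(x)-D'(x)\big)\le C\Big(h(x)^2+\sum_j\delta_j^2h_j^2\Big)=o(w(x)).
\]
Likewise $\E|D(x)-D'(x)|\le C(h(x)+\sum_j\delta_jh_j)=o(\varphi(x))$, because $h^*=o(\varphi)$ by Karamata's theorem. This proves the last assertions of the theorem and completes the proof of \eqref{eq:negl}.

\subsubsection{An invariance principle for $D$}

Apply Lemma \ref{lem:blocks} to $g_j=f\one_{(x_j,x_{j+1}]}$, and then Lemma \ref{lem:sums} to the resulting variables $Y_k$. We obtain martingale differences with $\sum_k\Delta_k=D(x)-m(x)$. By \eqref{eq:series} and \eqref{eq:negl},
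\begin{equation}\label{eq:lyap}
A_4\le C\sum_j\eps_jh_j^4\le Ch^*(x)^2w(x)=o(v(x)^2).
\end{equation}
For $n\ge0$, set
\[
E_n:=D(x_n)-m(x_n)-\sum_{k\ge n}Y_k=\sum_{j\ge n>k}Y_{j,k}-\sum_{k\ge n>j}Y_{j,k}.
\]
Then $\|E_n\|_4\le C\sum_j2^{-|j-n|}\eps_j^{1/4}h_j$, so $\sum_n\E[E_n^4]=o(v(x)^2)$ by Young's inequality.

Let $\Omega:=\sup_{n\ge0}(D(x_n)-D(x_{n+1}))$. By \eqref{eq:oneblock} and Lemma \ref{lem:occ}(ii),
\begin{equation}\label{eq:Omega}
\E[\Omega^4]\le Ch^*(x)^4+C\sum_j\eps_jh_j^4=o(v(x)^2).
\end{equation}
These bounds, \eqref{eq:mart} and the monotonicity of $D$ give
\[
\Big\|\sup_{n\ge0}\ \sup_{x_n\le y\le x_{n+1}}\Big|D(y)-m(y)-\sum_{k\ge n}\Delta_k\Big|\,\Big\|_4=o\big(\sqrt{v(x)}\big).
\]
In particular $v(y)=\sum_{k\ge n}\E[\Delta_k^2]+o(v(x))$, uniformly in $n\ge0$ and $y\in[x_n,x_{n+1}]$.

By \eqref{eq:mart} and \eqref{eq:lyap}, Proposition \ref{prop:mcleish} applies to $\Delta_k/\sqrt{v(x)}$. Using Brownian scaling and the local uniform continuity of Brownian paths, we get standard Brownian motions $B$, depending on $x$, such that
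\begin{equation}\label{eq:ipD}
\frac1{\sqrt{v(x)}}\sup_{y\ge x}\big|D(y)-m(y)-B(v(y))\big|\to0\quad\text{in probability}.
\end{equation}

\subsubsection{From levels to times}

We first show that $v$ varies slowly as a function of $m$: for $x\le y\le y'$,
\begin{equation}\label{eq:lip}
\big(\sqrt{v(y)}-\sqrt{v(y')}\big)^2\le Ch^*(x)\big(m(y)-m(y')+h^*(x)\big).
\end{equation}
We may assume that $y=x$. Let $x_n\le y'<x_{n+1}$. The left side is at most $\Var(D(y)-D(y'))$, which is at most $Ch^*(x)\sum_{j\le n}h_j$ by Lemma \ref{lem:blocks}. By Lemma \ref{lem:occ}(iii), there is a fixed integer $K$ such that $\E[\ell(x_j)-\ell(x_{j-K})]\ge cu_j$ for $j\ge K$. Hence $m(x_{j-K})-m(x_j)\ge ch_j$. Summing over $K\le j\le n$ gives $\sum_{j\le n}h_j\le C(m(y)-m(y')+h^*(x))$, and \eqref{eq:lip} follows.

By \eqref{eq:oneblock}, $m(y)-m(2y)\le Ch(y)$. So \eqref{eq:lip} and \eqref{eq:negl} give $v(2y)\sim v(y)$. It also follows that
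\begin{equation}\label{eq:minv}
|m(m^{-1}(s))-s|\le Ch^*(x)\quad\text{whenever }m^{-1}(s)\ge2x .
\end{equation}

For small $t$, let $x=x(t):=2^{-i}m^{-1}(t)$, where $i$ is the least positive integer such that $v(x)\ge2V(t)$. Since $v\asymp w$ and $w$ decreases to $0$, this level is well defined and tends to $\infty$ as $t\to0+$. Moreover $v(4x)\sim v(x)\sim2V(t)$, and $4x<m^{-1}(t)$ for small $t$.

Apply \eqref{eq:lip} with $y=4x$ and $y'=m^{-1}(t)$. With \eqref{eq:minv} this gives
\[
m(4x)-t\ge c\,v(x)/h^*(x)-Ch^*(x),
\]
which is of larger order than $\sqrt{v(x)}$. By Chebyshev's inequality, $\P(D(4x)>t)\to1$.

We now use \eqref{eq:sandwich} and \eqref{eq:implic} with $\theta=2$. With probability tending to $1$, we have for all $s\le t$
\[
Z(s)>2x\qquad\text{and}\qquad|D(Z(s))-s|\le D(Z(s)/2)-D(2Z(s))\le3\Omega .
\]
By \eqref{eq:Omega} and \eqref{eq:ipD},
\[
\frac1{\sqrt{V(t)}}\sup_{s\le t}\big|m(Z(s))-s+B(v(Z(s)))\big|\to0\quad\text{in probability}.
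\]
In particular $\sup_{s\le t}|m(Z(s))-s|/\sqrt{V(t)}$ is bounded in probability. Then \eqref{eq:lip} and \eqref{eq:minv} show that $\sup_{s\le t}|v(Z(s))-V(s)|/V(t)\to0$ in probability. We may therefore replace $v(Z(s))$ by $V(s)$. This proves \eqref{eq:ip} with $B_t=-B$, and \eqref{eq:clt} is the case $s=t$.

Finally, the set $\{y\ge x:a\le|\psi(1/y)|\le2a\}$ is contained in two consecutive blocks. Its image under $m$ lies in an interval of length at most $Ch^*(x)=o(\sqrt{V(t)})$. As the normal law is continuous, \eqref{eq:clt} implies \eqref{eq:spread}.\qed

\subsection{Proofs of Theorem \ref{thm:regimes} and Corollary \ref{cor:simple}}

Here $R$ is nondecreasing. For $x<y$ we have
\begin{equation}\label{eq:incr}
f(y)\big(\ell(y)-\ell(x)\big)\le D(x)-D(y)\le f(x)\big(\ell(y)-\ell(x)\big).
\end{equation}
Let $\bar m(x)$ be the smallest median of $D(x)$. It is positive and nonincreasing, and it tends to $0$.

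\subsubsection{Separation of levels}

Let $\Lambda$ be either the identity or $u$. For $K>1$, define the level $x^{(K)}$ by $\Lambda(x^{(K)})=K\Lambda(x)$. The next lemma has two versions, the second being obtained by reading the words in brackets.

\begin{lem}\label{lem:sep}
Suppose that $\Lambda(Z(t))/\Lambda(b(t))$ is tight in $(0,\infty)$ [tends to $1$ in probability] for some normalisation $b$. Then for each $\delta\in(0,1/2)$, for some [every] $K>1$ and for all large $x$, there is a number $t_x$ such that
\begin{equation}\label{eq:sep}
\P\big(D(x^{(K)})\le t_x\le D(x)\big)\ge1-\delta .
\end{equation}
Conversely, suppose that this property holds with strict inequalities inside the probability. Then $\Lambda(Z(t))/\Lambda(b(t))$ is tight in $(0,\infty)$ [tends to $1$ in probability] for $b(t):=\inf\{x\ge x_*:\bar m(x)\le t\}$.
\end{lem}

\begin{proof}
Choose $t_x$ with $\P(D(x)<t_x)\le\delta/2\le\P(D(x)\le t_x)$. Note that $t_x\to0$. Suppose that $\P(D(x^{(K)})>t_x)>\delta/2$. For $t$ slightly larger than $t_x$, both $\{D(x)<t\}$ and $\{D(x^{(K)})>t\}$ then have probability at least $\delta/2$. Use \eqref{eq:implic} with $\theta=K^{1/3}$, together with \eqref{eq:usub}. If $x$ is large, both
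\[
\{\Lambda(Z(t))\le K^{1/3}\Lambda(x)\}\quad\text{and}\quad\{\Lambda(Z(t))\ge K^{2/3}\Lambda(x)\}
\]
have probability at least $\delta/4$. The assumption rules this out for some [every] $K>1$ and all large $x$. This proves \eqref{eq:sep}.

For the converse, note that $\bar m(x^{(K)})\le t_x\le\bar m(x)$. If $\Lambda(x)=K^{-2}\Lambda(b(t))$, then $t<\bar m(x^{(K)})\le t_x$, so $\P(D(x)>t)\ge1-\delta$. If $\Lambda(x)=K\Lambda(b(t))$, then $t\ge\bar m(x)\ge t_x$, so $\P(D(x^{(K)})<t)\ge1-\delta$. By \eqref{eq:implic} with $\theta=K$,
\[
\liminf_{t\to0+}\P\big(K^{-3}\le\Lambda(Z(t))/\Lambda(b(t))\le K^3\big)\ge1-2\delta .\qedhere
\]
\end{proof}

We shall verify the strict form of \eqref{eq:sep} as follows. Suppose that $z\in[x,x^{(K)}]$ and $M>0$ satisfy
\begin{equation}\label{eq:device}
\P\big(|D(z)-\bar m(z)|<Mh(z),\ D(x)-D(z)\ge2Mh(z)\big)\ge1-\delta .
\end{equation}
Then $t_x=\bar m(z)+Mh(z)$ is suitable. If \eqref{eq:device} holds with $D(z)-D(x^{(K)})$ in place of $D(x)-D(z)$, then $t_x=\bar m(z)-Mh(z)$ is suitable.

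The next lemma is proved in the Appendix.

\begin{lem}\label{lem:atom}
For all $x\ge x_*$ and $t\ge0$, we have $\P(D(x)=t,\ \xi(\tau_x^+)>x)=0$.
\end{lem}

\begin{lem}\label{lem:over}
If $Z(t)/b(t)$ is tight in $(0,\infty)$, then $\limsup_{x\to\infty}\eps(x)<1$. If $Z(t)/b(t)\to1$ in probability, then $\eps(x)\to0$.
\end{lem}

\begin{proof}
Take $\delta$, $K$ and $t_x$ as in \eqref{eq:sep}, with $\Lambda$ the identity. On $\{\xi(\tau_x^+)>K^2x\}$, the process $\xi$ never visits $(x,Kx]$, except on an event whose probability tends to $0$. In that case $D(x)=D(Kx)$, and the event in \eqref{eq:sep} forces $D(x)=t_x$. By Lemma \ref{lem:atom}, $\limsup_{x\to\infty}\P(\xi(\tau_x^+)>K^2x)\le\delta$.

Thus $\xi(\tau_x^+)/x$ is tight under the first assumption and tends to $1$ under the second. By translation, the same holds under $\P_0$. The left side of \eqref{eq:PR} therefore stays away from $0$ in the first case and tends to $1/2$ in the second. Both claims follow.
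\end{proof}

\subsubsection{Case \ref{c1}: deterministic speed}

By Lemma \ref{lem:over}, we may assume that $\eps\to0$. Then $u(2x)/u(x)\to2$, and $u\in\RV_1$ because $u(x)/x$ is monotone. By Lemma \ref{lem:occ}(ii), $\ell(x)/u(x)\to1$ in probability, and hence $(S(x)-D(x))/h(x)\to1$. By Proposition \ref{prop:key}(ii) and \eqref{eq:series}, the condition $\Theta_1\to0$ is therefore equivalent to
\begin{equation}\label{eq:deg}
\big(D(x)-\bar m(x)\big)/h(x)\to0\quad\text{in probability}.
\end{equation}

Suppose that $Z(t)/b(t)\to1$. By \eqref{eq:sep} and \eqref{eq:incr}, for every $\delta\in(0,1/2)$ and $K>1$, and for large $x$, we have with probability at least $1-2\delta$
\[
0\le D(x)-t_x\le D(x)-D(Kx)\le2(K-1)h(x).
\]
As $\delta$ and $K$ are arbitrary, \eqref{eq:deg} holds.

Conversely, assume \eqref{eq:deg} and fix $K>1$. By \eqref{eq:incr}, the condition \eqref{eq:device} holds for large $x$ with $z=Kx$ and $M=(1-1/K)/4$. Lemma \ref{lem:sep} gives $Z(t)/b(t)\to1$.\qed

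\subsubsection{Case \ref{c2}: tightness}

Consider the property
\begin{equation}\label{eq:tightD}
\big(D(x)-\bar m(x)\big)/h(x)\text{ is bounded in probability as }x\to\infty .
\end{equation}
It holds if and only if $D(x)$ is $rh(x)$-degenerate along every sequence on which $x\to\infty$ and $r\to\infty$. Here $D(x)$ may be replaced by $S(x)$, since $\|S(x)-D(x)\|_2\le Ch(x)$. By Proposition \ref{prop:key}(ii) and \eqref{eq:series}, property \eqref{eq:tightD} is equivalent to \eqref{eq:T}. We now take $\Lambda=u$.

Suppose that $u(Z(t))/u(b(t))$ is tight. On the event in \eqref{eq:sep} we have $0\le D(x)-t_x\le f(x)\ell(x^{(K)})$, and the last variable has mean at most $CKh(x)$. This gives \eqref{eq:tightD}.

Conversely, assume \eqref{eq:tightD} and fix $\delta$. Choose $M$ such that $\P(|D(z)-\bar m(z)|\ge Mh(z))\le\delta/2$ for all large $z$. For $i\ge0$ and $n\ge1$, \eqref{eq:incr} gives
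\[
D(x_i)-D(x_{i+n})\ge Q_{i,n}\min_{i\le j\le i+n}h_j,\qquad Q_{i,n}:=\sum_{j=i+1}^{i+n}\frac{\ell(x_j)-\ell(x_{j-1})}{u_j}.
\]
For $i<j<i+n$, the coefficient of $\ell(x_j)$ in $Q_{i,n}$ is $1/(2u_j)$. Hence $\E[Q_{i,n}]\ge cn-C$ by Lemma \ref{lem:occ}(iii), while $\Var Q_{i,n}\le Cn$ by Lemma \ref{lem:blocks}(A). We can therefore fix $n$ such that $\P(Q_{i,n}<2M)\le\delta/2$ for all $i$ and $x$.

Take $K=4^n$, so that $x^{(K)}=x_{2n}$. Let $j\in\{0,\dots,2n\}$ minimise $h_j$, and put $z=x_j$. If $j\ge n$, the choice $i=j-n$ gives \eqref{eq:device}. If $j<n$, the choice $i=j$ gives its variant with $D(z)-D(x^{(K)})$. By Lemma \ref{lem:sep}, $u(Z(t))/u(b(t))$ is tight. This proves the first equivalence.

If $Z(t)/b(t)$ is tight, then so is $u(Z(t))/u(b(t))$ by \eqref{eq:usub}, and $\limsup\eps<1$ by Lemma \ref{lem:over}. Conversely, if $\limsup\eps<1$, then $u(2x)\ge(1+c)u(x)$ for large $x$. Tightness of $u(Z(t))/u(b(t))$ then implies that of $Z(t)/b(t)$.\qed

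\subsubsection{Case \ref{c3}: spreading}

We first compare the two analytic conditions. Let $y:=\sup\{z\ge x:h(z)\ge h(x)\}<\infty$. Since $h<h(x)$ on $(y,\infty)$ and $w$ is continuous,
\[
\frac{w(x)}{h(x)^2}\ge\Theta_1(x)\ge\frac{w(y)}{h(x)^2}\ge\inf_{z\ge x}\frac{w(z)}{h(z)^2}.
\]
So $\Theta_1\to\infty$ if and only if $w/h^2\to\infty$. In that case \eqref{eq:spread} holds by Theorem \ref{thm:gauss}.

Suppose now that $w(x)/h(x)^2$ is bounded along a sequence $x\to\infty$. By \eqref{eq:vupper}, so is $v(x)/h(x)^2$. Define $x'<x$ by $u(x')=u(x)/K$. By Lemma \ref{lem:occ}(iii), \eqref{eq:incr} and Chebyshev's inequality, we can fix $\delta$ small, and then $K$ and $M$ large, so that along the sequence
\[
\P\big(|D(x)-m(x)|\le Mh(x),\ D(x')-D(x)\ge\delta h(x)\big)\ge1/2 .
\]
By Fubini's theorem,
\[
\int_{m(x)-Mh(x)}^{m(x)+(M+\delta)h(x)}\P\big(D(x)<t<D(x')\big)\dd t\ge\delta h(x)/2 .
\]
Hence there are times $t\to0+$ at which the integrand stays away from $0$. By \eqref{eq:implic}, so does $\P(x'/2<Z(t)<2x)$. Since $u(2x)\le4Ku(x'/2)$, property \eqref{eq:spread} fails.\qed

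\subsubsection{Proof of Corollary \ref{cor:simple}}

Suppose first that $h^*(x)\le Kh(x)$ for large $x$, where $K\ge1$. For $\lambda\le K$ we have $G(y,\lambda)\ge G(y,\lambda/K)=\eps(y)\lambda^2/K^2$. Hence
\[
K^{-2}w/(rh)^2\le\Theta_r\le w/(rh)^2,
\]
and both equivalences follow.

Suppose next that $\liminf\eps>0$. Case \ref{c1} cannot occur, and $w=O(h^2)$ always implies \eqref{eq:T}. Conversely, assume \eqref{eq:T} and choose $r\ge1$ with $\limsup\Theta_r<\log2\cdot\liminf\eps$. If $h(y)>2rh(x)$ for some $y>x$, then $u(y)>2u(x)$ and $h\ge rh(x)$ on $[u^{-1}(u(y)/2),y]$. This gives $\Theta_r(x)\ge\log2\cdot\inf_{z\ge x}\eps(z)$, which is false for large $x$. So $h^*=O(h)$, and the first situation applies.

It remains to justify the choice $b=m^{-1}$. By \eqref{eq:vupper}, the conditions of the corollary give \eqref{eq:deg} or \eqref{eq:tightD} with $m$ in place of $\bar m$. The proofs above then yield \eqref{eq:device}, or its variant, with $m$ in place of $\bar m$. Taking expectations in $D(x)-D(z)$, or in $D(z)-D(x^{(K)})$, shows that the corresponding $t_x$ satisfies $m(x^{(K)})\le t_x\le m(x)$. The converse part of Lemma \ref{lem:sep} therefore applies word for word with $m$ in place of $\bar m$.\qed

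\subsection{The case of CSBP}\label{sec:CSBP}

Let $R(y)=y$. Then $h(y)=u(y)/y$ is nonincreasing, so Corollary \ref{cor:simple} applies. We have $h(y)\le h(y/2)\le2h(y)$ and $\eps(y)=2(1-h(y)/h(y/2))$. Hence
\[
\int_x^\infty\eps(y)h(y)^2\frac{\dd y}y\asymp\int_x^\infty\big(h(y/2)^2-h(y)^2\big)\frac{\dd y}y=\int_{x/2}^xh(y)^2\frac{\dd y}y\asymp h(x)^2 .
\]
By concavity of $-\psi$, we have $1-\eps(y)\le yu'(y)/u(y)\le1$. So $w=O(h^2)$ in all cases, and $w\asymp h^2$ when $\eps\to0$.

Thus, for every explosive CSBP, $\psi(1/Z(t))/\psi(1/m^{-1}(t))$ is tight in $(0,\infty)$, and no normalisation gives $Z(t)/b(t)\to1$. In particular \eqref{eq:claim} also fails for all classical CSBPs with $\alpha=1$.

\appendix
\section{Appendix}

\begin{proof}[\bf Proof of Lemma \ref{lem:window}]
Write $u=u_j$, and use the martingale $N$ with $a=\lambda/x_j$. Then $uq(a)=G\le1$. If $\lambda=1$, then $\phi=1/u$. Otherwise $G\le1/64$, and \eqref{eq:q} applies. In both cases
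\[
\frac{63}{64}\cdot\frac\lambda u\le\phi\le\frac\lambda u,
\]
and in particular $a<p$. For $z$ in the block, define
\[
W_z:=\Big[s_z-\frac1{2\phi},\,s_z+\frac1{2\phi}\Big]\ \text{ if }z\le5x_j,\qquad W_z:=[2u,3u]\ \text{ if }z>5x_j .
\]
In the first case $0.9u\le s_z\le5.1u$, so $W_z\subset[u/4,8u]$. By \eqref{eq:wide}, the second case occurs only if $G>1/64$, and then $\lambda=1$. Each $W_z$ has length $1/\phi\le2u/\lambda$, which gives $\widehat S_j\le2k_j/\lambda$.

\medskip
\noindent\emph{Lower bound.} We claim that for every $z$ in the block
\begin{equation}\label{eq:cov}
\int_{W_z}\Cov\big(\one(\xi(s)\le z),N(8u)\big)\dd s\ge cG/\phi .
\end{equation}
Given this, $\Cov(\widehat S_j,N(8u))\ge cGk_j/\lambda$. Since $\Var N(8u)\le CG$, the Cauchy--Schwarz inequality gives the lower bound on $\Var\widehat S_j$.

To prove \eqref{eq:cov}, put $y=e^{\phi(s-s_z)}$. By the martingale property, the covariance equals
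\[
\E[N(s)-1;\,N(s)\ge y]=\E[1-N(s);\,N(s)<y].
\]

Let $z\le5x_j$ and write $N_0:=N(u/4)$. The covariance is at least $\E[(N(s)-y)^+]$ if $y\ge1$, and at least $\E[(y-N(s))^+]$ if $y<1$. By Jensen's inequality, these bounds remain valid with $N_0$ in place of $N(s)$. As $s$ runs over $W_z$, the variable $y$ covers $[2/3,4/3]$, and $\dd s=\dd y/(\phi y)$. So the integral in \eqref{eq:cov} is at least
\[
\frac3{4\phi}\,\E\int_0^{1/3}(|N_0-1|-r)^+\dd r\ge\frac c\phi\,\E\big[(N_0-1)^2\wedge1\big].
\]
By \eqref{eq:Nmom}, for every $K\ge1$,
\[
G/4\le\E[(N_0-1)^2]\le K^2\,\E\big[(N_0-1)^2\wedge1\big]+CG/K^2 .
\]
Taking for $K$ a large constant proves \eqref{eq:cov}.

Now let $z>5x_j$ and $s\in[2u,3u]$. On $\{\xi(s)>z\}$ we have $N(s)\le e^{-1}$. By Markov's inequality, $\P(\xi(s)\le z)\le e^{1-s/u(z)}\le e^{1-s/(2u)}$. The covariance is thus at least $(1-e^{-1})(1-e^{1-s/(2u)})$. Its integral over $W_z$ is at least $cu\ge cG/\phi$, which proves \eqref{eq:cov} in this case too.

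\medskip
\noindent\emph{Upper bounds.} If $G>1/64$, the upper bound on the variance follows from $0\le\widehat S_j\le2k_j/\lambda$. Suppose that $G\le1/64$, so that the block is narrow. By \eqref{eq:mismatch}, $\int_{W_z}\chi_z(s)\dd s\le4N^*(8u)/\phi$. So $\widehat S_j$ differs from a constant by at most $CN^*(8u)k_j/\lambda$, and \eqref{eq:Nmom} gives the upper bound on the variance.

Finally, consider the event that $N^*(8u)<1/4$ and $\xi(s)>x_{j+1}$ for all $s\ge8u$. Its complement has probability at most $CG$, by \eqref{eq:Nmom} and Lemma \ref{lem:occ}(i), because $\eps_{j+1}\le2G$. On this event, \eqref{eq:mismatch} shows that $\chi_z$ vanishes outside $W_z$ for every $z$ in the block. Hence $S_j-\widehat S_j$ takes a deterministic value there.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:hardy}]
Let $\theta:=x_{j+1}/(2x_j)\ge1$. By \eqref{eq:q}, $G(x_j,\lambda/2)\le\frac12\theta^2G(x_{j+1},\lambda)$. For a narrow block this gives
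\begin{equation}\label{eq:step}
G(x_j,\lambda/2)\le\varkappa\,G(x_{j+1},\lambda),\qquad\varkappa:=25/32 .
\end{equation}
We claim that if $G(x_n,\lambda)<1/64$, then
\begin{equation}\label{eq:steps}
G(x_{n-i},2^{-i}\lambda)\le64\,\varkappa^i\,G(x_n,\lambda)\qquad\text{for }0\le i\le n .
\end{equation}
This follows from \eqref{eq:step} if the blocks $n-i,\dots,n-1$ are all narrow. Otherwise, let $l\in[0,i)$ be the least integer such that the block $n-l-1$ is wide. By \eqref{eq:step} and \eqref{eq:wide},
\[
G(x_{n-l},2^{-l}\lambda)\le\varkappa^lG(x_n,\lambda)<1/64<\eps_{n-l}=G(x_{n-l},1).
\]
Hence $2^{-l}\lambda<1$ and $(2^{-l}\lambda)^2\le64\varkappa^lG(x_n,\lambda)$. Since $G(x_{n-i},2^{-i}\lambda)\le(2^{-i}\lambda)^2$ and $1/4<\varkappa$, the claim follows.

As $f(\infty)=0$, we have
\[
h_j=\sum_{i\ge0}2^{-i}k_{j+i}\le11\sup_{i\ge0}\,(1.1)^i\,2^{-i}k_{j+i}.
\]
By \eqref{eq:G} and \eqref{eq:steps},
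\[
G(x_j,h_j/\rho)\le C\sum_{i\ge0}(1.21\,\varkappa)^i\,G(x_{j+i},k_{j+i}/\rho).
\]
Since $1.21\,\varkappa<1$, summing over $j$ completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:atom}]
Let $g:=f\one_{(x,\infty)}$. On $\{\xi(\tau_x^+)>x\}$, some jump of $\xi$ changes the value of $g(\xi)$. Fix a rational $\delta>0$ with $\nu(\delta,\infty)>0$. Let $\zeta_1<\zeta_2<\cdots$ be the times of the jumps larger than $\delta$, and let $\zeta_0=0$. It suffices to show that for each $n\ge1$
\[
\P\big(D(x)=t,\ g(\xi(\zeta_n-))\ne g(\xi(\zeta_n))\big)=0 .
\]
Condition on the process with these jumps removed, on their sizes, and on all the $\zeta_i$ with $i\ne n$. Then $\zeta_n$ is uniform on $(\zeta_{n-1},\zeta_{n+1})$, and $D(x)=F(\zeta_n)$ for a Lipschitz function $F$. Moving $\zeta_n$ changes the path only between the old and the new jump time, so $F'(\zeta_n)=g(\xi(\zeta_n-))-g(\xi(\zeta_n))$ a.s. The claim follows because $F'=0$ almost everywhere on $\{F=t\}$.
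\end{proof}

\end{document}
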